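\documentclass[12pt]{article}
\usepackage{natbib,geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Optimally Truncated Harmonic Means: Sharp Results for the THAMES With and Without Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The THAMES of Metodiev et al.\ (2023) estimates a marginal likelihood from the posterior draws that fall in an ellipsoid. For a $d$-dimensional normal posterior with known moments, its optimal squared radius was known to be $d+o(d)$. We prove that it lies between $d+1+\frac1{2d+2}$ and $d+1+\frac1{2d}$ for every $d$. We then drop each hypothesis in turn. When the moments are estimated from half of the draws, we find the exact variance, locate the optimal radius, and show that consistency has a sharp threshold at $d^2/(3\log d)$ draws. When the posterior is only log-concave, we show that truncation to a highest posterior density region is at least as accurate as it is for a normal posterior of dimension $2d$, for every level, sample size and convex loss. This bound is attained and determines the minimax level. It has a sharp extension to heavy-tailed posteriors.
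\end{abstract}

\section{Introduction}

Bayes factors and posterior model probabilities are computed from marginal likelihoods. For a model with parameter $\theta\in\mathbb R^d$, likelihood $L(\theta)$ and prior density $\pi(\theta)$, the marginal likelihood is $Z=\int L(\theta)\pi(\theta)\dd\theta$, and the posterior density is $p(\theta)=L(\theta)\pi(\theta)/Z$.

\citet{M23} estimate $Z^{-1}$ with the truncated harmonic mean estimator, or THAMES, which averages reciprocal unnormalized posterior densities over the draws in an ellipsoid of radius $c$. Their main theorem concerns a normal posterior whose mean and covariance matrix are supplied by an oracle. It says that the variance is minimized by a unique radius $c_d=\sqrt{d+L_d}$, with $L_d\ge0$ and $L_d/d\to0$. From numerical evidence they suggest that $L_d$ decreases to $1$, and that $c=\sqrt{d+1}$ is asymptotically optimal. They prove the latter up to a factor of two.

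This leaves three questions. Are these two suggestions correct? What changes when the ellipsoid is estimated, as it is in practice? And what is the best guarantee for a posterior that is not close to normal? We answer the first in every dimension, the second for normal posteriors, and the third for all log-concave posteriors and a wider class that allows heavy tails.

Section~\ref{s:ris} sets up notation and reviews earlier work. Section~\ref{s:main} states the results, Section~\ref{s:ex} gives three examples, and Section~\ref{s:disc} discusses limitations. The proofs are in the two appendices.

\section{Reciprocal Importance Sampling}\label{s:ris}

Call a measurable set $A\subseteq\{p>0\}$ \emph{admissible} if its volume $V(A)$ is positive and finite. Let $\theta^{(1)},\dots,\theta^{(N)}$ be posterior draws, which are independent in all our theorems. The reciprocal importance sampling estimator \citep{GD94} based on the uniform density on $A$ is
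\begin{equation}\label{e:est}
\hat Z^{-1}=\frac1{N\,V(A)}\sum_{i=1}^N\frac{\one_A(\theta^{(i)})}{L(\theta^{(i)})\pi(\theta^{(i)})}.
\end{equation}
Thus $Z\hat Z^{-1}$ is an average of $N$ copies of the weight $W=\one_A(\theta)/(V(A)p(\theta))$, which has mean $1$. Its variance is $SCV_p(A)/N$, where the squared coefficient of variation satisfies
\begin{equation}\label{e:M}
1+SCV_p(A)=M_p(A):=\frac1{V(A)^2}\int_A\frac{\dd\theta}{p(\theta)}.
\end{equation}

Two families of sets have been used. \citet{RW09} proposed approximating a highest posterior density (HPD) region. For $0<\alpha<1$, an $\alpha$-HPD region $H_\alpha$ is a set of posterior probability $\alpha$ such that $\{p>q\}\subseteq H_\alpha\subseteq\{p\ge q\}$ for some $q>0$. The THAMES uses the ellipsoid of \citet{D97},
\[
A(m,\Sigma,c)=\{\theta:(\theta-m)^T\Sigma^{-1}(\theta-m)<c^2\}.
\]

In later work, \citet{M25} showed that some HPD region minimizes \eqref{e:M} if $p$ is continuous on its support and its level sets are null. Their result on radii, for Gaussian mixtures, again gives $c/\sqrt{d+1}\to1$. \citet{N25} cover an HPD region by disjoint ellipsoids, choose $\alpha$ by experiment, and leave open how the choice should depend on $d$. We know of no earlier proof that $L_d$ is bounded, and of no sharp variance bound for estimated ellipsoids or for log-concave posteriors.

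Our treatment of non-normal posteriors is related to work on the information content $-\log p(\theta)$. \citet{BM11} proved that it concentrates when $p$ is log-concave. \citet{FMW16} and \citet{FLM20} gave sharp bounds on its variance and moment generating function. The extremal densities below are theirs, and the latter paper applies the Brunn--Minkowski inequality to level sets as we do. However, \eqref{e:M} depends on the law of $-\log p(\theta)$ near a single quantile, so we need a finer comparison, given in Proposition~\ref{p:disp}.

\section{Estimating the marginal likelihood}\label{s:main}

\subsection{Optimal choice of the radius}

\begin{assumption}\label{a:1}
The posterior is normal with mean $m$ and positive definite covariance matrix $\Sigma$, and $A=A(m,\Sigma,c)$.
\end{assumption}

In this case \eqref{e:M} depends only on $d$ and $c$, and we write $M(d,c)=1+SCV(d,c)$.

\begin{theorem}\label{t:L}
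Under Assumption~\ref{a:1}, the optimal radius $c_d=\sqrt{d+L_d}$ satisfies
\[
1+\frac1{2(d+1)}<L_d<1+\frac1{2d}\qquad\text{for all }d\ge1.
\]
In particular, $L_d$ is strictly decreasing and $L_d=1+\frac1{2d}+O(d^{-2})$.
\end{theorem}

\begin{remark}
This proves the bounds on $|1-L_d|$ found numerically in Remark~1 of \citet{M23}. It also shows that the convergence has rate $1/d$, rather than the exponential rate suggested there.
\end{remark}

\begin{theorem}\label{t:SCV}
Under Assumption~\ref{a:1}:
\begin{enumerate}
\item For all $d\ge1$,
\[
\frac{\sqrt{\pi d}}2\,e^{1/(4d+4)}<M(d,c_d)\le M(d,\sqrt{d+1})\le e^{1/(8d^3)}M(d,c_d)<\frac{\sqrt{\pi d}}2\,e^{1/d}.
\]
\item If $d\to\infty$ and $(c^2-d)/\sqrt{2d}\to z\in\mathbb R$, then $SCV(d,c)\sim\frac12\sqrt{\pi d}\,e^{z^2/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The factor of two in Theorem~2 of \citet{M23} can therefore be replaced by one, for every shift $c^2-d=o(\sqrt d)$. By Theorem~\ref{t:L} and the central limit theorem, the posterior probability of the optimal ellipsoid tends to $1/2$. This does not follow from $L_d=o(d)$ alone.
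\end{remark}

\subsection{Sample splitting}

We now remove the oracle. The THAMES algorithm is the case $n=T/2$, $c=\sqrt{d+1}$ of the following setting.

\begin{assumption}\label{a:2}
The posterior is normal with positive definite covariance matrix. Of $T=n+N$ draws, $n\ge d+4$ are used to compute the sample mean $\hat\theta$ and the sample covariance matrix $\hat\Sigma$, with divisor $n-1$. The other $N$ are used in \eqref{e:est}, with $A=A(\hat\theta,\hat\Sigma,c)$.
\end{assumption}

The estimator is unbiased given the first $n$ draws. Hence $\Var(Z\hat Z^{-1})=(M_n(d,c)-1)/N$, where $M_n(d,c)=E[M_p(A)]$.

\begin{theorem}\label{t:split}
Under Assumption~\ref{a:2}, let $b=(n-1)^2/n$.
\begin{enumerate}
\item The variance is infinite if $c^2\ge b$. If $c^2<b$, then
\[
M_n(d,c)=\frac{\Gamma(\frac d2+1)\Gamma(\frac{n-d-1}2)}{\Gamma(\frac{n-1}2)}\Big(\frac n{c^2}\Big)^{d/2}\int_0^1\frac d2\,u^{d/2-1}\Big(1-\frac{c^2u}b\Big)^{-(n-2)/2}\dd u.
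\]
\item There is a unique optimal radius $c_{d,n}$. It satisfies
\begin{gather}
\frac{b\,d}{n+d-4}\le c_{d,n}^2\le\frac{b\,(d+2)}{n+d},\label{e:cb}\\
c_{d,n}^2=d+1-\frac{d^2}{n+d}-\frac{d(n+3d)}{(n+d)^2}+O\Big(\frac1d\Big).\label{e:ce}
\end{gather}
\item With $\psi(u)=(1+u)\log(1+u)+(1-u)\log(1-u)$,
\[
M_n(d,c_{d,n})=\frac{\sqrt{\pi d}}2\exp\Big\{\frac{n-2}2\,\psi\Big(\frac d{n-2}\Big)+O\Big(\frac1d+\frac dn\Big)\Big\}.
\]
\end{enumerate}
The implied constants are absolute.
\end{theorem}

\begin{remark}
Since $u^2\le\psi(u)\le u^2+u^4$ on $[0,1)$, the exponent in Statement~3 is about $d^2/(2n)$ when $n\gg d$. As $d\to\infty$, the optimal shift $c_{d,n}^2-d$ tends to $1$ if and only if $n/d^2\to\infty$. The same condition is necessary and sufficient for $M_n(d,c_{d,n})\sim M(d,c_d)$.
\end{remark}

A large variance need not mean that an estimator fails. The next result determines when the THAMES does fail.

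\begin{theorem}\label{t:thr}
Under Assumption~\ref{a:2}, let $d\to\infty$ with $n/T\to\rho\in(0,1)$, and put
\[
T^*=\frac{d^2}{6\rho\log d}.
\]
\begin{enumerate}
\item If $\liminf T/T^*>1$ and $c=\sqrt{d+1}$, then $Z\hat Z^{-1}\to1$ in probability.
\item If $\limsup T/T^*<1$, then $Z\hat Z^{-1}\to0$ in probability for every choice of radius, even one that depends on the first $n$ draws.
\end{enumerate}
\end{theorem}

\begin{remark}
For an equal split, $T^*=d^2/(3\log d)$. With the oracle, $T/\sqrt d\to\infty$ is enough, by Theorem~\ref{t:SCV}. In high dimensions the main cost is thus the estimation of the ellipsoid, and giving most of the draws to this step nearly halves the threshold.
\end{remark}

\subsection{Posteriors that are not normal}

Fix a real number $\gamma<1/d$. Put $g(t)=(e^{\gamma t}-1)/\gamma$, or $g(t)=t$ if $\gamma=0$.

\begin{assumption}\label{a:3}
The density $p$ is bounded, the set $\{p>0\}$ is convex, and $g(U)$ is convex on this set, where $U(\theta)=\log(\sup p/p(\theta))$.
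\end{assumption}

For $\gamma=0$ these are the log-concave densities. In general they are the $s$-concave densities with $s=-\gamma$. For example, the multivariate $t$ density with $\nu$ degrees of freedom qualifies with $\gamma=1/(d+\nu)$. No smoothness is needed, and the support may be constrained. One member of the class is
\[
p_0(\theta)\propto(1+\gamma\|\theta\|)_+^{-1/\gamma},\qquad\text{or }p_0(\theta)\propto e^{-\|\theta\|}\text{ if }\gamma=0,
\]
where $\|\cdot\|$ is any norm. It turns out to be the least favorable one.

\begin{theorem}\label{t:cvx}
Under Assumption~\ref{a:3}:
\begin{enumerate}
\item Up to null sets, exactly one admissible set minimizes the variance. It has the form $\{p\ge q\}$.
\item Let $0<\alpha<1$ and $N\ge1$. Let $R_p$ denote $Z\hat Z^{-1}$ when the posterior is $p$ and $A$ is an $\alpha$-HPD region of $p$. Then
\[
E\,\varphi(R_p)\le E\,\varphi(R_{p_0})\qquad\text{for every convex }\varphi:[0,\infty)\to\mathbb R.
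\]
\end{enumerate}
\end{theorem}

For log-concave posteriors the worst case is given by Theorems~\ref{t:L} and~\ref{t:SCV}. Write $\chi^2_{2d,\alpha}$ and $z_\alpha$ for the $\alpha$-quantiles of the $\chi^2_{2d}$ and standard normal distributions.

\begin{theorem}\label{t:mm}
Let $p$ range over the log-concave densities on $\mathbb R^d$. For all $d\ge1$ and $0<\alpha<1$,
\begin{gather}
\max_p SCV_p(H_\alpha)=SCV\Big(2d,\sqrt{\chi^2_{2d,\alpha}}\Big),\label{e:mm1}\\
\max_p\min_A SCV_p(A)=\min_\alpha\max_p SCV_p(H_\alpha)=SCV(2d,c_{2d}).\label{e:mm2}
\end{gather}
The unique minimax level is $\alpha_d=P(\chi^2_{2d}\le2d+L_{2d})$. As $d\to\infty$ with $\alpha$ fixed, \eqref{e:mm1} is asymptotic to $\sqrt{\pi d/2}\,e^{z_\alpha^2/2}$, \eqref{e:mm2} is asymptotic to $\sqrt{\pi d/2}$, and $\alpha_d\to1/2$.
\end{theorem}

\begin{remark}
So the order $\sqrt d$ does not depend on normality, and the worst log-concave posterior costs an asymptotic factor of exactly $\sqrt2$ in variance. The 50\% HPD rule, which \citet{M23} put forward as a heuristic, is asymptotically minimax over the whole class.
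\end{remark}

\section{Examples}\label{s:ex}

\subsection{Multivariate Gaussian posterior}

Take $d=100$ and $T=10{,}000$, split equally. Theorem~\ref{t:L} gives $101.00495<c_d^2<101.005$ for the oracle ellipsoid. For the estimated ellipsoid, \eqref{e:cb} gives $98.07<c_{d,n}^2<99.97$, so the optimal shift is negative. Here $d^2/(2n)=1$, and the leading term in Statement~3 of Theorem~\ref{t:split} is about $2.7$ times its oracle counterpart.

\subsection{Independent Laplace components}

Let $p(\theta)=2^{-d}\exp(-\sum_j|\theta_j|)$. This is $p_0$ for the $\ell_1$ norm and $\gamma=0$, so its best HPD region has $SCV\sim\sqrt{\pi d/2}$. In contrast, Appendix~2 shows that
\begin{equation}\label{e:lap}
\inf_{A\text{ an ellipsoid}}M_p(A)\ge\Big(\frac{2\sqrt e}\pi+o(1)\Big)^d,\qquad\frac{2\sqrt e}\pi>1.049.
\end{equation}
HPD regions therefore cannot be replaced by ellipsoids in Theorem~\ref{t:mm}, whatever their center, shape and radius.

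\subsection{Very heavy tails}

Let $p(\theta)\propto(1+|\theta|)^{-d}$ on the Euclidean ball $|\theta|\le K$. This density satisfies Assumption~\ref{a:3} with the excluded value $\gamma=1/d$. Appendix~2 shows that $\inf_AM_p(A)\to\infty$ as $K\to\infty$. Hence $\gamma<1/d$ is the full range in which the variance can be bounded uniformly over the class.

\section{Discussion}\label{s:disc}

For a normal posterior, the radius $\sqrt{d+1}$ minimizes the second moment of the oracle weights up to a relative error $O(d^{-3})$. With an estimated ellipsoid it is no longer the best radius for the variance, but no radius improves on its threshold for consistency. Beyond normality, the order $\sqrt d$ persists for log-concave posteriors if the truncation set follows their contours.

Theorems~\ref{t:cvx} and~\ref{t:mm} take the region and its volume as given. Some such input is unavoidable. If $L\pi$ is the indicator of a convex body, then $Z$ is its volume, and \citet{E11} showed that no method can approximate this within a constant factor, for all bodies, from polynomially many draws alone.

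We have also assumed independent draws. For a fixed set $A$ and a stationary reversible chain with spectral gap $\delta\in(0,1]$, the spectral theorem bounds the asymptotic variance by $(2/\delta-1)SCV_p(A)$. Equality holds for the chain that redraws from $p$ with probability $\delta$ and otherwise stays put. So $c_d$ and $\alpha_d$ remain minimax over such chains. We have not extended Theorems~\ref{t:split} and~\ref{t:thr} to dependent draws.

\begin{thebibliography}{99}
\bibitem[Bobkov and Madiman(2011)]{BM11} Bobkov, S. and M. Madiman (2011). Concentration of the information in data with log-concave distributions. \emph{Ann. Probab.} 39, 1528--1543.
\bibitem[Chatterjee and Diaconis(2018)]{CD18} Chatterjee, S. and P. Diaconis (2018). The sample size required in importance sampling. \emph{Ann. Appl. Probab.} 28, 1099--1135.
\bibitem[DiCiccio et~al.(1997)]{D97} DiCiccio, T. J., R. E. Kass, A. E. Raftery and L. Wasserman (1997). Computing Bayes factors by combining simulation and asymptotic approximations. \emph{J. Amer. Statist. Assoc.} 92, 903--915.
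\bibitem[Eldan(2011)]{E11} Eldan, R. (2011). A polynomial number of random points does not determine the volume of a convex body. \emph{Discrete Comput. Geom.} 46, 29--47.
\bibitem[Fradelizi et~al.(2020)]{FLM20} Fradelizi, M., J. Li and M. Madiman (2020). Concentration of information content for convex measures. \emph{Electron. J. Probab.} 25. arXiv:1512.01490.
\bibitem[Fradelizi et~al.(2016)]{FMW16} Fradelizi, M., M. Madiman and L. Wang (2016). Optimal concentration of information content for log-concave densities. In \emph{High Dimensional Probability VII}. arXiv:1508.04093.
\bibitem[Gelfand and Dey(1994)]{GD94} Gelfand, A. E. and D. K. Dey (1994). Bayesian model choice: asymptotics and exact calculations. \emph{J. Roy. Statist. Soc. B} 56, 501--514.
\bibitem[Metodiev et~al.(2025)]{M25} Metodiev, M., M. Perrot-Dock\`es, P. Latouche and A. E. Raftery (2025). Efficiently computed marginal likelihoods for multivariate mixture models. arXiv:2504.21812.
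\bibitem[Metodiev et~al.(2023)]{M23} Metodiev, M., M. Perrot-Dock\`es, S. Ouadah, N. J. Irons and A. E. Raftery (2023). Easily computed marginal likelihoods from posterior simulation using the THAMES estimator. arXiv:2305.08952. Published, with P. Latouche, in \emph{Bayesian Analysis} (2025). We quote the arXiv version.
\bibitem[Muirhead(1982)]{Mu82} Muirhead, R. J. (1982). \emph{Aspects of Multivariate Statistical Theory}. Wiley.
\bibitem[Naderi et~al.(2025)]{N25} Naderi, D., C. P. Robert, K. Kamary and D. Wraith (2025). Approximating evidence via bounded harmonic means. arXiv:2510.20617.
\bibitem[Robert and Wraith(2009)]{RW09} Robert, C. P. and D. Wraith (2009). Computational methods for Bayesian model choice. arXiv:0907.5123.
\bibitem[Shaked and Shanthikumar(2007)]{SS07} Shaked, M. and J. G. Shanthikumar (2007). \emph{Stochastic Orders}. Springer.
\end{thebibliography}

\appendix
\section*{Appendix 1: Proofs of Theorems \ref{t:L}--\ref{t:mm}}

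Lemma~\ref{l:y} reduces the oracle problem to one equation, and Lemma~\ref{l:mom} provides moment identities that locate its root. These give Theorems~\ref{t:L} and~\ref{t:SCV}. Theorems~\ref{t:split} and~\ref{t:thr} both start from the weight at a uniform point of the estimated ellipsoid. Theorem~\ref{t:cvx} rests on Proposition~\ref{p:disp}, and Theorem~\ref{t:mm} combines it with the first two theorems. Throughout, $a=d/2$ and $|\theta|$ is the Euclidean norm. By affine invariance, a normal posterior may be taken to be standard.

\subsection*{The oracle ellipsoid}

The first lemma restates the variance formula and first order condition of \citet[Lemma~1]{M23}.

\begin{lemma}\label{l:y}
Let $t=c^2/2$ and $y(t)=\int_0^1a(1-u)^{a-1}e^{-tu}\dd u$. Then
\begin{equation}\label{e:y}
M(d,c)=\Gamma(a+1)\,t^{-a}e^t\,y(t),\qquad\frac{\partial\log M}{\partial t}=\frac at\Big(\frac1{y(t)}-2\Big).
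\end{equation}
The unique minimizer $t_d=a+L_d/2$ is the root of $y(t)=1/2$.
\end{lemma}

\begin{proof}
The set $\{|\theta|^2/2\le s\}$ has volume $(2\pi s)^a/\Gamma(a+1)$. So \eqref{e:M} gives $M=\Gamma(a+1)t^{-2a}\int_0^tas^{a-1}e^s\dd s$. Substituting $s=t(1-u)$ gives the first identity, and differentiating gives the second. Finally, $y$ decreases strictly from $1$ to $0$.
\end{proof}

\begin{lemma}\label{l:mom}
Let $t=a+\ell>0$ and $m_k=\int_0^1(tu)^k\,2a(1-u)^{a-1}e^{-tu}\dd u$. Define $\mu_0=1$, $\mu_1=\ell$ and
\begin{equation}\label{e:rec}
\mu_{k+1}=(k+a+t)\mu_k-kt\mu_{k-1}\qquad(k\ge1).
\end{equation}
If $y(t)\ge1/2$ then $m_k\ge\mu_k$ for all $k$, with equality if $y(t)=1/2$. Moreover $\sum_{k\ge0}m_k/k!=2$ and, with $\sigma=a(2\ell-1)$,
\begin{equation}\label{e:mu}
\mu_2=\ell^2+\sigma,\qquad\mu_3=\ell^3+\big(2a+2\ell+\tfrac32\big)\sigma-\tfrac a2.
\end{equation}
\end{lemma}

\begin{proof}
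Integrating the derivative of $u^k(1-u)^ae^{-tu}$ over $(0,1)$ shows that the $m_k$ satisfy \eqref{e:rec} and that $m_1=(a+t)m_0-2a$. Since $m_0=2y(t)$, we get $m_k-\mu_k=(2y(t)-1)P_k$, where $P_k$ solves \eqref{e:rec} with $P_0=1$ and $P_1=a+t$. Now
\[
P_{k+1}-tP_k=aP_k+k(P_k-tP_{k-1}),
\]
so $P_{k+1}>tP_k>0$ by induction. This proves the first claim. Summing under the integral gives $\sum m_k/k!=\int_0^12a(1-u)^{a-1}\dd u=2$. Equation \eqref{e:mu} follows from \eqref{e:rec} and the identity $2a(\ell^2-\ell)=\sigma(\ell-\frac12)-\frac a2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:L}]
\emph{Lower bound.} Let $d\ge2$ and $t=t_d$, so that $\ell=L_d/2$ and $\sigma=a(L_d-1)$. By Lemma~\ref{l:mom}, the $\mu_k$ are the moments of a random variable $X$ with density $f(x)\propto(1-x/t)^{a-1}e^{-x}\one_{(0,t)}(x)$. It has mean $\ell$ and variance $\sigma$. Hence $\sigma>0$, that is, $\ell>1/2$.

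Since $a\ge1$, $f$ is nonincreasing on $(0,\infty)$. So $\Delta(x)=f(\ell+x)-f(\ell-x)$ is nonpositive for $0<x<\ell$ and nonnegative for $x>\ell$. Also $\int_0^\infty x\Delta(x)\dd x=E(X-\ell)=0$. By \eqref{e:mu},
\[
0\le\int_0^\infty(x^3-\ell^2x)\Delta(x)\dd x=E(X-\ell)^3=\big(d+\tfrac32-\ell\big)\sigma-\tfrac a2<(d+1)\sigma-\tfrac a2.
\]
Thus $L_d-1=\sigma/a>1/(2d+2)$.

For $d=1$, expanding the exponential gives $y(9/8)=\sum_{k\ge0}(-9/4)^k/(2k+1)!!$. The terms alternate and decrease in size, and the sum over $k\le5$ exceeds $0.5005$. Hence $t_1>9/8$ and $L_1>5/4$.

\emph{Upper bound.} For any $d\ge1$, take $\ell=\frac12+\frac1{4d}\in(\frac12,\frac34]$ and $t=a+\ell$. Then $\sigma=1/4$, and
\[
\mu_2=\ell^2+\tfrac14,\qquad\mu_3=\ell^3+\tfrac12\ell+\tfrac38,\qquad\mu_4=\ell^4+\tfrac34\ell^2+\tfrac78\ell+\tfrac98.
\]
For $\mu_4$ we used \eqref{e:rec} and $a(2\mu_3-3\mu_2)=\sigma\ell(\ell-1)$. One more step gives
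\[
\mu_5=2a(\mu_4-2\mu_3)+\ell\mu_4+\ell^2+2\ell+\tfrac92,
\]
where $\mu_4-2\mu_3=\ell^2(1-\ell)^2+\frac18(1-\ell)(3+2\ell)>0$. As $\ell>1/2$, the numbers $\mu_1,\dots,\mu_5$ exceed $\frac12,\frac12,\frac34,\frac95,6$ respectively. Therefore
\[
\sum_{k=0}^5\frac{\mu_k}{k!}>1+\frac12+\frac14+\frac18+\frac3{40}+\frac1{20}=2.
\]
The $m_k$ are positive, so Lemma~\ref{l:mom} rules out $y(t)\ge1/2$. Hence $t_d<t$, that is, $L_d<1+1/(2d)$.

Together the bounds give $L_{d+1}<1+1/(2d+2)<L_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:SCV}]
By Stirling's formula, $\Gamma(a+1)=\sqrt{\pi d}\,(a/e)^ae^{\vartheta/(6d)}$ with $0<\vartheta<1$. So \eqref{e:y} reads
\begin{equation}\label{e:st}
M(d,c)=\sqrt{\pi d}\;y(t)\exp\Big\{\frac\vartheta{6d}+\int_0^{t-a}\frac u{a+u}\dd u\Big\}.
\end{equation}
At $t=t_d$ we have $y=1/2$ and $1/2<t-a<3/4$. The integral then lies between $1/(4d+4)$ and $9/(16d)$. This gives the first inequality of Statement~1, and also the last, since $\frac16+\frac9{16}+\frac18<1$.

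The function $\log y$ is convex, so $-y'/y\le-y'(0)=1/(a+1)$. For $a+\frac12\le t\le t_d$, \eqref{e:y} gives
\[
-\frac{\partial\log M}{\partial t}\le2\Big(1-\frac{y(t_d)}{y(t)}\Big)\le2\log\frac{y(t)}{y(t_d)}\le\frac{2(t_d-t)}{a+1}.
\]
The interval has length less than $1/(4d)$, so the integral of the right side is less than $1/(8d^3)$. This completes Statement~1.

In Statement~2, $(t-a)/\sqrt a\to z$, so the integral in \eqref{e:st} tends to $z^2/2$. Also $y(t)=Ee^{-tB}$ with $B\sim\mathrm{Beta}(1,a)$, and $tB$ converges in law to a standard exponential variable. Hence $y(t)\to1/2$.
\end{proof}

\subsection*{The estimated ellipsoid}

Put $\nu=n-1$ and $t=c^2/2$. We use the following facts \citep[Chapter~3]{Mu82}. The mean $\hat\theta\sim N(0,I/n)$ is independent of $S=\nu\hat\Sigma$, which is Wishart with $\nu$ degrees of freedom. The density of $S$ is
\[
\frac{(\det S)^{(\nu-d-1)/2}e^{-\operatorname{tr}S/2}}{2^{\nu d/2}\pi^{d(d-1)/4}\prod_{j=0}^{d-1}\Gamma(\frac{\nu-j}2)}.
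\]
For fixed $w$, $w^TSw\sim|w|^2\chi^2_\nu$. Finally, $\det S$ is distributed as a product of independent $\chi^2_{\nu-j}$ variables, $0\le j<d$.

Let $w$ be uniform on the unit ball and independent of the draws, so that $|w|^2\sim\mathrm{Beta}(a,1)$. The point $\hat\theta+c\hat\Sigma^{1/2}w$ is uniform on $A$, and the weight at this point is
\begin{equation}\label{e:Wstar}
W^*=\Gamma(a+1)\,t^{-a}(\det\hat\Sigma)^{-1/2}\exp\big(\tfrac12|\hat\theta+c\hat\Sigma^{1/2}w|^2\big).
\end{equation}
The weight $W$ at a fresh posterior draw satisfies
\begin{equation}\label{e:bias}
E[Wf(W)]=Ef(W^*)\qquad\text{for measurable }f\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:split}]
Put $x=c^2/b$ and $k=(n-2)/2$.

\emph{Statement 1.} By \eqref{e:bias}, $M_n=EW^*$. For fixed $z\in\mathbb R^d$, $Ee^{|\hat\theta+z|^2/2}=(n/\nu)^ae^{n|z|^2/(2\nu)}$. Hence
\[
M_n=\Gamma(a+1)(n/t)^a\,E\big[(\det S)^{-1/2}e^{xw^TSw/2}\big].
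\]
Multiplying the density of $S$ by $(\det S)^{-1/2}$ gives $2^{-a}\Gamma(\frac{\nu-d}2)/\Gamma(\frac\nu2)$ times the Wishart density with $\nu-1=2k$ degrees of freedom. Under that density, the conditional mean of the exponential given $w$ is $(1-x|w|^2)^{-k}$ if $x|w|^2<1$, and is infinite otherwise. Averaging over $w$ gives the formula. The integral diverges at $x=1$ because $k\ge1$.

\emph{Statement 2.} The binomial series expresses $M_n$ as a combination of the powers $x^{j-a}$, $j\ge0$, with positive coefficients. So $M_n$ is strictly convex in $\log x$. It tends to infinity as $x\to0$ and as $x\to1$, and thus has a unique minimizer, which we denote by $x$ from now on. Since $M_n\propto x^{-2a}\int_0^xs^{a-1}(1-s)^{-k}\dd s$, the first order condition is
\begin{equation}\label{e:foc}
x^a(1-x)^{-k}=2a\int_0^xs^{a-1}(1-s)^{-k}\dd s.
\end{equation}
Let $X$ have density proportional to $s^{a-1}(1-s)^{-k}$ on $(0,x)$. Put $\delta=x-EX$ and $q=k-1-a=(n-d-4)/2\ge0$. For a polynomial $f$, integrating the derivative of $s^a(1-s)^{1-k}f(s)$ and using \eqref{e:foc} gives
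\[
2a(1-x)f(x)=E\big[(a+qX)f(X)+X(1-X)f'(X)\big].
\]
The choices $f=1$ and $f(s)=x-s$ yield
\begin{align}
(q+2a)x&=a+q\delta,\label{e:i1}\\
2a(1-x)\delta&=(x-\delta)(1-x+\delta)+(q-1)\Var X.\label{e:i2}
\end{align}
The density of $X/x$ has an increasing ratio to the $\mathrm{Beta}(a,1)$ density, so $X/x$ is stochastically larger. Consequently
\[
0<\delta\le\frac x{a+1},\qquad\Var X\le E(x-X)^2\le\frac{2x^2}{(a+1)(a+2)}.
\]
With \eqref{e:i1} this gives $a/(q+2a)\le x\le(a+1)/(q+2a+2)$, which is \eqref{e:cb}.

In particular $x\le1/2$ and $|q-1|x\le a+1$, so \eqref{e:i2} gives $\delta=x/d+O(x/d^2)$. Substituting in \eqref{e:i1} and using $nx\le d+2$, we obtain
\[
(n+d)x=d+\frac{(n+3d)x}d+O(1/d)=d+\frac{n+3d}{n+d}+O(1/d).
\]
The last step uses $x=\frac d{n+d}(1+O(1/d))$, from \eqref{e:cb}. Multiplying by $b/(n+d)$, with $b=n-2+1/n$, gives \eqref{e:ce}.

\emph{Statement 3.} Let $h(s)=-a\log s-k\log(1-s)$. By \eqref{e:foc},
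\[
M_n(d,c_{d,n})=\frac{\Gamma(a+1)\Gamma(k-a+\frac12)}{2\,\Gamma(k+\frac12)}\Big(\frac n{n-1}\Big)^de^{h(x)}.
\]
The minimizer of $h$ is $x_0=a/(a+k)$, and \eqref{e:cb} gives $x_0\le x\le(1+2/d)x_0$. On $[x_0,x]$ we have $h''\le a/x_0^2+4k\le5a/x_0^2$. Hence $h(x)=h(x_0)+O(1/d)$, where $e^{h(x_0)}=(a+k)^{a+k}a^{-a}k^{-k}$. Now use Stirling's formula for $\Gamma(a+1)$, and $\Gamma(z+\frac12)=\sqrt{2\pi}(z/e)^ze^{O(1/z)}$ for $z\ge1$. Since $1/(k-a)=O(d/n)$ for $n\ge d+4$, we get
\[
M_n(d,c_{d,n})=\frac{\sqrt{\pi d}}2\,\frac{(k-a)^{k-a}(k+a)^{k+a}}{k^{2k}}\,e^{O(1/d+d/n)}.
\]
The middle factor equals $e^{k\psi(a/k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thr}]
\emph{Reduction to the size of $W^*$.} We use the truncation argument of \citet{CD18}. Write $\bar W=Z\hat Z^{-1}$. For $K>0$, let $\bar W_K$ be the same average with every weight above $KN$ replaced by zero. By \eqref{e:bias}, $E\bar W_K=P(W^*\le KN)$. Given the first $n$ draws, $\bar W_K$ has mean at most $1$ and variance at most $K$. Also $P(\bar W\ne\bar W_K)\le1/K$, by Markov's inequality and a union bound. Hence, for $\varepsilon>0$,
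\[
E|\bar W-1|\le\sqrt K+2P(W^*>KN),\qquad P(\bar W>\varepsilon)\le\frac1K+\frac{P(W^*\le KN)}\varepsilon.
\]
So $\bar W\to1$ if $W^*/N\to0$, and $\bar W\to0$ if $W^*/N\to\infty$, all in probability.

\emph{The determinant.} Put $D=d^2/(4n)$, $r=1+\sqrt D$ and $\Lambda=-\frac12\log\det\hat\Sigma$. We have $\Var\log\chi^2_j=O(1/j)$ and $0\le\log j-E\log\chi_j^2=O(1/j)$. Since $1/(\nu-j)\le(j+1)/\nu$ for $j<d$, it follows that $\Var\Lambda=O(D)$. Thus $\Lambda=E\Lambda+O_P(r)$. Moreover
\[
E\Lambda\ge-\frac12\sum_{j=0}^{d-1}\log\Big(1-\frac j\nu\Big)\ge\frac{d(d-1)}{4\nu}\ge D-1.
\]
If $n\ge d^{3/2}$, the first two inequalities lose $O(d/n)$ and $O(d^3/n^2)$, so $E\Lambda=D+O(1)$.

\emph{The quadratic term.} Let $\xi=|\hat\Sigma^{1/2}w|$, and let $\zeta$ be the component of $\hat\theta$ along $\hat\Sigma^{1/2}w$. Then $\xi^2\sim|w|^2\chi^2_\nu/\nu$ and $\zeta\sim N(0,1/n)$. So on the event $\{c\ge1\}$,
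\[
\eta:=(\xi+\zeta/c)^2=1+O_P(1/d+1/\sqrt n)=1+O_P(r/d),
\]
however $c$ is chosen. The exponent in \eqref{e:Wstar} equals $t\eta+\frac12(|\hat\theta|^2-\zeta^2)$, and $E|\hat\theta|^2\le1$. By Stirling's formula, on this event,
\[
\log W^*=\tfrac12\log d+\Lambda+a\log\eta+\Big[t\eta-a-a\log\frac{t\eta}a\Big]+O_P(1).
\]
Here $a\log\eta=O_P(r)$. The bracket is nonnegative, and it is $O_P(r^2/d)=O_P(1)$ when $t=a+\frac12$. On the event $\{c<1\}$, \eqref{e:Wstar} gives $\log W^*\ge\log\Gamma(a+1)+\Lambda\ge\frac12\log d+\Lambda$ for large $d$. Thus, for every radius,
\begin{equation}\label{e:logW}
\log W^*\ge\tfrac12\log d+D+O_P(r),
\end{equation}
with equality if $c=\sqrt{d+1}$ and $n\ge d^{3/2}$.

\emph{Conclusion.} We have $D\sim\frac32(T^*/T)\log d$. In Statement~1, there is an $\varepsilon>0$ such that eventually $D\le(\frac32-\varepsilon)\log d$ and $n\ge d^{3/2}$, while $\log N\ge(2-o(1))\log d$. So $W^*/N\to0$. In Statement~2, eventually $D\ge(\frac32+\varepsilon)\log d$ and $N\le d^2$. Since $r=o(D)$, \eqref{e:logW} gives $W^*/N\to\infty$.
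\end{proof}

\subsection*{HPD regions}

Let Assumption~\ref{a:3} hold. Put $v(t)=V(\{U\le t\})$ and $C=\int e^{-U}=1/\sup p$. The function $v$ is finite, nondecreasing and right-continuous, and it vanishes for $t<0$. The Brunn--Minkowski inequality states that $V^{1/d}$ is concave under Minkowski combinations of nonempty convex sets. Applied to the sublevel sets of $g(U)$, it shows that
\[
v(t)=\phi(g(t))^d\qquad(t\ge0),
\]
where $\phi$ is concave and nondecreasing. Hence $v$ is continuous on $[0,\infty)$, and is positive and locally Lipschitz on $(0,\infty)$. Derivatives below are right derivatives.

For $t>0$ let
\[
\lambda(t)=\frac{v'(t)}{d\,v(t)}=e^{\gamma t}\,\frac{\phi'(g(t))}{\phi(g(t))}.
\]
Since $g(t+s)=g(t)+e^{\gamma t}g(s)$ and $\phi$ lies below its tangents,
\begin{equation}\label{e:tan}
v(t+s)\le v(t)\big(1+\lambda(t)g(s)\big)_+^d\qquad(s\in\mathbb R).
\end{equation}
We give the subscript $0$ to quantities defined from $p_0$. As $v_0(t)\propto g(t)_+^d$, \eqref{e:tan} is an equality for $p_0$.

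\begin{proposition}\label{p:disp}
Let $F$ be the distribution function of $U(\theta)$ for $\theta\sim p$, and let $Q(u)=\inf\{t:F(t)\ge u\}$. Then $Q-Q_0$ is nonincreasing on $(0,1)$.
\end{proposition}

In other words, $p_0$ maximizes the information content in the dispersive order. This order implies the convex order of the centered variables \citep[Section~3.B]{SS07}, so the proposition contains the variance and moment generating function bounds cited in Section~\ref{s:ris}.

\begin{proof}
Writing $e^{-U}=\int_U^\infty e^{-s}\dd s$ and using Fubini's theorem gives
\begin{align*}
CF(t)&=e^{-t}v(t)+\int_{-\infty}^te^{-s}v(s)\dd s,\\
C(1-F(t))&=\int_t^\infty e^{-s}(v(s)-v(t))\dd s.
\end{align*}
In particular $CF'(t)=d\,\lambda(t)e^{-t}v(t)$.

Fix $t>0$ with $F(t)<1$, and write $\lambda=\lambda(t)$. Then $F(t)>0$. Also $\lambda>0$, since otherwise \eqref{e:tan} would make $v$ constant on $[t,\infty)$. By \eqref{e:tan},
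\begin{align*}
\frac{F(t)}{F'(t)}&\le\Phi_-(\lambda):=\frac1{d\,\lambda}\Big(1+\int_{-\infty}^0e^{-s}(1+\lambda g(s))_+^d\dd s\Big),\\
\frac{1-F(t)}{F'(t)}&\le\Phi_+(\lambda):=\int_0^\infty e^{-s}\,\frac{(1+\lambda g(s))^d-1}{d\,\lambda}\dd s,
\end{align*}
and both are equalities for $p_0$. Because $g(s)$ has the sign of $s$, the function $\Phi_-$, which may take the value $\infty$, is nonincreasing, and $\Phi_+$ is nondecreasing.

Let $\tau=Q_0(F(t))$, so that $F_0(\tau)=F(t)$. If $\lambda\ge\lambda_0(\tau)$, the first inequality gives
\[
F(t)/F'(t)\le\Phi_-(\lambda_0(\tau))=F_0(\tau)/F_0'(\tau).
\]
If $\lambda<\lambda_0(\tau)$, the second gives
\[
(1-F(t))/F'(t)\le\Phi_+(\lambda_0(\tau))=(1-F_0(\tau))/F_0'(\tau).
\]
In both cases $F'(t)\ge F_0'(\tau)$. As $F_0'$ is positive and continuous on $(0,\infty)$, the function $Q_0\circ F$ is locally Lipschitz on the interval $\{t>0:F(t)<1\}$, and its derivative is at least $1$.

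Now let $u<u'$. If $Q(u)<s<s'<Q(u')$, then $u\le F(s)\le F(s')<u'$. Therefore
\[
s'-s\le Q_0(F(s'))-Q_0(F(s))\le Q_0(u')-Q_0(u).
\]
It follows that $Q(u')-Q(u)\le Q_0(u')-Q_0(u)$, which is also trivially true if $Q(u)=Q(u')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cvx}]
\emph{Statement 1.} We first minimize over sublevel sets. Put $M(t)=M_p(\{U\le t\})$ and $J(t)=\int_0^te^sv(s)\dd s$. By Fubini's theorem $M=C(e^tv-J)/v^2$, so
\[
M'=-\frac{Cv'G}{v^3},\qquad\text{where }G=e^tv-2J,\quad G'=e^tv\,(d\,\lambda-1).
\]
Since $J\le(e^t-1)v$, we have $G>0$ on $(0,\log2)$.

Concavity and monotonicity of $\phi$ imply that $\phi(r)/\phi'(r)-r$ is nonnegative and nondecreasing, with values in $[0,\infty]$. With $r=g(t)$, the sign of $G'(t)$ is that of
\[
d(1+\gamma r)-\frac{\phi(r)}{\phi'(r)}=d-(1-\gamma d)r-\Big(\frac{\phi(r)}{\phi'(r)}-r\Big).
\]
This is nonincreasing, and strictly decreasing while finite. Moreover $\lambda(t)\le e^{\gamma t}/g(t)\to\max(\gamma,0)<1/d$, so $G'(t)\to-\infty$. Hence there is a $t^*>0$ with $G>0$ on $(0,t^*)$ and $G<0$ on $(t^*,\infty)$. It follows that $M(t)\ge M(t^*)$ whenever $v(t)>0$, with equality only if $v(t)=v(t^*)$.

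Now let $A$ be admissible. If $V(A)=v(t)$ for some $t\ge0$, put $H=\{U\le t\}$. The usual rearrangement argument, as in \citet{M23,M25}, gives
\[
\int_Ae^U-\int_He^U=\int_{A\setminus H}(e^U-e^t)+\int_{H\setminus A}(e^t-e^U)\ge0.
\]
So $M_p(A)\ge M(t)$, with equality only if $A=H$ up to a null set. If $V(A)<v(0)$, then $M_p(A)\ge C/V(A)>M(0)$. In the remaining case $V(A)>v(t)$ for all $t$. Then $A=\{p>0\}$ up to a null set, and $M_p(A)=\lim_{t\to\infty}M(t)>M(t^*)$. Thus $\{U\le t^*\}$ is the unique minimizer.

\emph{Statement 2.} We use a single crossing argument, which is standard in the theory of convex orders \citep[Section~3.A]{SS07}. The weight is proportional to $e^U$ on $H_\alpha$ and vanishes elsewhere. It therefore has the law of
\begin{equation}\label{e:om}
\omega(u)=\frac{e^{Q(u)}\one\{u<\alpha\}}{\int_0^\alpha e^{Q(s)}\dd s},\qquad u\text{ uniform on }(0,1).
\end{equation}
On $(0,\alpha)$, the function $\omega$ is nondecreasing and bounded away from $0$ and $\infty$. By Proposition~\ref{p:disp}, $\omega/\omega_0$ is nonincreasing there. Both functions integrate to $1$, so for some $u_0\in(0,\alpha)$ we have $\omega\ge\omega_0$ on $(0,u_0)$ and $\omega\le\omega_0$ on $(u_0,\alpha)$. For convex $\varphi$,
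\[
\int_0^1\big(\varphi(\omega_0)-\varphi(\omega)\big)\ge\int_0^\alpha\varphi'(\omega)(\omega_0-\omega)=\int_0^\alpha\big(\varphi'(\omega)-\varphi'(\omega(u_0))\big)(\omega_0-\omega)\ge0.
\]
This is the claim for $N=1$. For general $N$, the loss is convex in each of the $N$ independent weights, so we can replace them one at a time by weights from $p_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mm}]
For $\gamma=0$ we have $v_0(t)\propto t^d$, so $U_0(\theta)\sim\frac12\chi^2_{2d}$. This is also the law of $U(\theta)$ for a normal posterior in dimension $2d$. By \eqref{e:om}, the two posteriors have the same weight distribution at every level $\alpha$. Theorem~\ref{t:cvx} with $\varphi(x)=(x-1)^2$ now gives \eqref{e:mm1}.

By Lemma~\ref{l:y}, the right side of \eqref{e:mm1} is minimized only at $\alpha_d$. This is the second equality in \eqref{e:mm2}. For every $p$ we have $\min_ASCV_p(A)\le SCV_p(H_{\alpha_d})\le SCV(2d,c_{2d})$. Equality holds for $p_0$, since its optimal set is an $\alpha$-HPD region by Theorem~\ref{t:cvx}. This is the first equality. The limits follow from Theorems~\ref{t:L} and~\ref{t:SCV} and the central limit theorem.
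\end{proof}

\section*{Appendix 2: Derivations for the Examples}

Let $V_d$ be the volume of the Euclidean unit ball, and let $w$ be uniform on that ball.

\paragraph{Independent Laplace components.}
Let $A$ be the image of the unit ball under $w\mapsto z+Bw$, and let $b_1,\dots,b_d$ be the rows of $B$. Put $\beta=E|w_1|$. By symmetry, $E|z_j+b_jw|\ge E|b_jw|=\beta|b_j|$. We apply Jensen's inequality, then $e^x\ge ex$, and then Hadamard's inequality $|\det B|\le\prod_j|b_j|$:
\[
M_p(A)=\frac{2^d\,E\exp(\sum_j|z_j+b_jw|)}{V_d\,|\det B|}\ge\frac{2^d\prod_je^{\beta|b_j|}}{V_d\,|\det B|}\ge\frac{(2e\beta)^d}{V_d}.
\]
By Stirling's formula, $\beta=2V_{d-1}/((d+1)V_d)\sim\sqrt{2/(\pi d)}$ and $V_d^{1/d}\sim\sqrt{2\pi e/d}$. This proves \eqref{e:lap}.

\paragraph{Very heavy tails.}
Let $C_K=\int_{|\theta|\le K}(1+|\theta|)^{-d}\dd\theta$, which tends to infinity with $K$. Among admissible sets of a given volume, \eqref{e:M} is minimized by a centered ball, of radius $r\le K$ say. Hence
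\[
M_p(A)\ge\frac{C_K}{V_d^2r^{2d}}\int_{|\theta|\le r}|\theta|^d\dd\theta=\frac{C_K}{2V_d}
\]
for every admissible $A$.

\end{document}
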